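\documentclass[aps,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}

\begin{document}

\title{Absolute bounds on the semileptonic $\Lambda_b \to \bar\nu_l l \Lambda_c(2595)$ and $\Lambda_b \to \bar\nu_l l \Lambda_c(2625)$ widths in the molecular picture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molecular calculations of the $\Lambda_b \to \bar\nu_l l \Lambda_c(2595)$ and $\Lambda_b \to \bar\nu_l l \Lambda_c(2625)$ decays have given ratios of widths, with the normalization left free. We bound each width separately, in the heavy quark limit and with relativistic kinematics. The largest share of the transition strength that a resonance can take is expressed exactly in terms of its two elastic form factors. With a spectator nucleon, this share is below $1/3$ for every $s$-wave $D^{(*)}N$ molecule, whatever its wave function and whatever the structure of the $\Lambda_b$. The same holds for $\pi\Sigma_c^{(*)}$ if the light cloud of the $\Sigma_c$ is not deformed. The Bjorken bound $|\sigma(1)|^2\le\rho^2$ is thus improved to $|\sigma(1)|^2\le(1-2X/3)\rho^2$, with $X$ the molecular probability, and we extend it to the whole physical range of recoil. For $\rho^2\le2.2$, pure molecules have branching fractions below $4.8\times10^{-3}$ and $9.1\times10^{-3}$, respectively. The measured values exceed these limits, by about one standard deviation each.
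\end{abstract}

\maketitle

\section{Introduction}

Unitarized meson-baryon amplitudes in coupled channels describe several negative parity baryons as $s$-wave molecules, the $\Lambda(1405)$ being the best known case \cite{angels,ollerulf}. In the charm sector the same methods generate the $\Lambda_c(2595)$ from $DN$ and $\pi\Sigma_c$ \cite{hofmann,mizutani}. Once $D^*N$ is included, a $3/2^-$ state that can be associated with the $\Lambda_c(2625)$ appears as well \cite{romanets,uchino}. Whether the physical states are of this kind is still debated \cite{pavao,du}.

Liang, Oset and Xie \cite{lox} proposed to test this picture with the decays $\Lambda_b\to\bar\nu_l l\Lambda_c^*$. They found $0.39$ for the ratio of the $\Lambda_c(2595)$ and $\Lambda_c(2625)$ widths, compatible with experiment, while an unknown global factor prevented them from giving either width. Nieves, Pavao and Sakai \cite{nps} made the treatment covariant and related the ratio to the angular momentum $j$ of the light degrees of freedom in each resonance. To our knowledge, the absolute rates have remained unconstrained in the molecular picture.

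More is known if no assumption is made on the composition of the states. The $1/m_Q$ expansion of the form factors is available \cite{ls,papucci,dirisi}, and there are lattice results near zero recoil \cite{meinel,du} and recent QCD sum rule calculations \cite{duan,lu}. The Bjorken sum rule \cite{iwy} gives $|\sigma(1)|^2\le\rho^2$, where $\sigma(w)$ is the Isgur-Wise function for $\Lambda_b\to\Lambda_c^*$ and $\rho^2$ is the slope of the one for $\Lambda_b\to\Lambda_c$. This inequality does not distinguish a molecule from a three-quark state.

Here we show that an $s$-wave molecule can take less than one third of that sum rule, at any recoil, and we turn this into a bound on each width which involves no unknown constant. We use the Lorentz group description of the light cloud due to Le Yaouanc, Oliver and Raynal \cite{lor}, who applied it to the elastic functions for $j=0$ and $j=1/2$. The number $1/3$ has a familiar nonrelativistic origin, in the way the dipole strength of a $p$ orbital is shared between $s$ and $d$ waves \cite{bethe}. The new results are the exact identity of Eq.\,(\ref{eq:identity}), the molecular bound of Eq.\,(\ref{eq:X}), and its extension to all recoils, Eq.\,(\ref{eq:main}).

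\section{Formalism}

Our treatment rests on three points.

1) We work at leading order in $1/m_Q$, without hard gluon corrections, and neglect the widths of the resonances. The amplitude is then the $b\to c$ quark current times the overlap of the initial and final light clouds \cite{falk}. The clouds are vectors in a Hilbert space $\mathcal H$ that carries a unitary representation of the Lorentz group \cite{lor}, with generators $\hat J_i$ and $\hat K_i$.

2) The cloud $|0\rangle$ of the $\Lambda_b$ is an arbitrary normalized vector with $j^P=0^+$. It may have meson-baryon components of any size.

3) By the molecular picture we mean that $\mathcal H$ is a direct sum of channels, each invariant under the Lorentz group. A two-hadron channel is the tensor product of the cloud space of the heavy hadron, with all its excitations, and the one-particle space of the light hadron. The group acts separately on the two factors. This is the spectator hypothesis, which holds by construction in models of the Bakamjian-Thomas type \cite{bt}. The Hamiltonian is arbitrary and may mix all the channels, three-quark ones included.

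The third point will not be needed until Eq.\,(\ref{eq:product}).

Let $w=v\cdot v'=\cosh\eta$ and $U=e^{-i\eta\hat K_z}$. The vector $U|0\rangle$ has $j_z=0$ and is even under $y\to-y$, so it has no $0^-$ or $2^-$ part. Only the $j^P=1^-$ component of each resonance is therefore produced. We write it as a Cartesian triplet $|R_i\rangle$, normalized to one for the moment. Up to phases,
\begin{equation}\label{eq:IW}
\zeta(w)=\langle0|U|0\rangle,\quad \sqrt{w^2-1}\,\sigma(w)=\langle R_z|U|0\rangle ,
\end{equation}
with $\zeta=1-\rho^2(w-1)+\dots$ and $\sigma$ normalized as in Refs.\,\cite{ls,du}. We shall also need the elastic form factors of the resonance,
\begin{equation}
\Phi_0(w)=\langle R_z|U|R_z\rangle,\quad \Phi_1(w)=\langle R_x|U|R_x\rangle .
\end{equation}

We use the following standard facts \cite{naimark,lor}. The space $\mathcal H$ is a direct integral of irreducible representations labelled by $j_0$ and $C=1+\nu^2$. Each nontrivial one contains the spins $j=j_0,j_0+1,\dots$ exactly once, and in it $\hat K^2-\hat J^2=C-j_0^2$. Those containing $j=1$ have either $j_0=0$ and $C>0$, or $j_0=1$ and $C\ge1$. For $j_0=0$, the expectation value of $U$ in the scalar state is
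\begin{equation}\label{eq:phi}
\phi=\frac{\sin\nu\eta}{\nu\sinh\eta},\qquad (w^2-1)\ddot\phi+3w\dot\phi+C\phi=0 .
\end{equation}
Dots denote $d/dw$ and primes will denote $d/d\eta$. The trivial representation is the case $C=0$.

The vectors $|0\rangle$ and $|R_i\rangle$ define probability measures $\mu_0$ and $\mu_R$ on the set of representations. The function $\zeta$ is the average of $\phi$ with $\mu_0$, so that
\begin{equation}\label{eq:slope}
\int C\,d\mu_0=3\rho^2 .
\end{equation}
Likewise, $\Phi_0$ and $\Phi_1$ are the averages with $\mu_R$ of their values in the irreducible representations.

Let $\Pi$ be the projector on the representations with $j_0=0$, and $P_1$ the one on $j=1$. Since $\Pi U|0\rangle=U|0\rangle$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
(w^2-1)|\sigma(w)|^2\le\lambda\,S(w),
\end{equation}
where
\begin{equation}
\lambda=\langle R_z|\Pi|R_z\rangle,\qquad S(w)=\|P_1U|0\rangle\|^2 .
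\end{equation}
Here $S(w)$ is the total strength for transitions to $j=1$ and depends only on the $\Lambda_b$. The number $\lambda$ depends only on the resonance, and is the same at all recoils. We evaluate $\lambda$ in the next section and bound $S$ in the following one.

\section{Light cloud matrix elements}

We first find $\Phi_0$ and $\Phi_1$ in each irreducible representation. The Lorentz algebra gives $U^{-1}\hat J_yU=w\hat J_y+\sinh\eta\,\hat K_x$, and hence
\begin{equation}\label{eq:UK}
U\hat K_x=\frac{\hat J_yU-wU\hat J_y}{\sinh\eta},\qquad U\hat K_z=iU' .
\end{equation}
It is convenient to define
\begin{equation}\label{eq:h}
h\equiv-\frac3C\,\dot\phi=\frac{3}{\sinh^3\eta}\int_0^\eta dy\,\sinh^2y\;\phi ,
\end{equation}
where the second form follows from Eq.\,(\ref{eq:phi}). We have $h(1)=1$. Using $|\phi|\le1$ and $\sinh y\le\tanh\eta\cosh y$ in the integral, we get $|wh|\le3/2$. For $C>0$, $\phi$ tends to zero at large $w$, and so does $wh$.

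For $j_0=0$ the triplet is $\sqrt{3/C}\,\hat K_i$ acting on the scalar state. Equation (\ref{eq:UK}), with $[\hat K_x,\hat J_y]=i\hat K_z$, then gives $\Phi_0=-3\phi''/C$ and $\Phi_1=-3\phi'/(C\sinh\eta)$, that is,
\begin{equation}\label{eq:j0}
\Phi_1=h,\qquad \Phi_0=wh+(w^2-1)\dot h .
\end{equation}

For $j_0=1$ there is no scalar state, so the triplet $|i\rangle$ obeys $\sum_i\hat K_i|i\rangle=0$. We apply $\langle z|U$ to this relation and use Eq.\,(\ref{eq:UK}) with $\hat J_k|i\rangle=i\epsilon_{kil}|l\rangle$. The result is
\begin{equation}\label{eq:div}
\Phi_0'+\frac{2(w\Phi_0-\Phi_1)}{\sinh\eta}=0 .
\end{equation}
A second relation comes from $\hat K^2=C+1$ on the triplet. Applying Eq.\,(\ref{eq:UK}) twice, we find
\begin{equation}
\langle z|U\hat K_x^2|z\rangle=\frac{(1+w^2)\Phi_0-2w\Phi_1}{\sinh^2\eta}-\coth\eta\;\Phi_0' .
\end{equation}
The same holds for $\hat K_y^2$, while $\hat K_z^2$ gives $-\Phi_0''$. We add the three terms and eliminate $\Phi_1$ with Eq.\,(\ref{eq:div}), which leaves
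\begin{equation}
(w^2-1)\ddot\Phi_0+5w\dot\Phi_0+(C+3)\Phi_0=0 .
\end{equation}
This is the derivative of the equation for $\phi$, and its regular solution with $\Phi_0(1)=1$ is $h$. Thus, for $j_0=1$,
\begin{equation}\label{eq:j1}
\Phi_0=h,\qquad \Phi_1=wh+\tfrac12(w^2-1)\dot h .
\end{equation}

Now consider the two improper integrals
\begin{equation}\label{eq:IQ}
I=\int_1^\infty\!dw\,\frac{\Phi_1+\Phi_0}{w+1},\quad
Q=\int_1^\infty\!dw\,\frac{\Phi_1-\Phi_0}{w-1} .
\end{equation}
By Eqs.\,(\ref{eq:j0}) and (\ref{eq:j1}), both integrands are total derivatives in each irreducible representation. Their primitives and the resulting integrals are given in Table \ref{tab:irreps}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.6}
\caption{\label{tab:irreps} The integrals of Eq.\,(\ref{eq:IQ}) in the irreducible representations.}
\centering
\begin{tabular}{r|cc}
\hline\hline
 & $j_0=0$ & $j_0=1$\\
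\hline
primitive for $I$ & $(w-1)h$ & $\frac12(w-1)h-\frac{3}{2C}\phi$\\
primitive for $Q$ & $-(w+1)h$ & $\frac12(w+1)h-\frac{3}{2C}\phi$\\
$I$ & $0$ & $\frac{3}{2C}$\\
$Q$ & $2$ & $\frac{3}{2C}-1$\\
\hline\hline
\end{tabular}
\end{table}

The combination $1-I+Q$ equals $3$ for $j_0=0$ and $0$ for $j_0=1$, whatever the value of $C$. The primitives are bounded uniformly in $w$ and $C$, because $|wh|\le3/2$ and because $C\ge1$ for $j_0=1$. We can therefore cut the integrals at both ends, average with $\mu_R$, and remove the cuts by dominated convergence. For any $j=1$ cloud we obtain
\begin{equation}\label{eq:identity}
\lambda=\frac{1-I+Q}{3},\qquad I=\frac32\int_{j_0=1}\frac{d\mu_R}{C}\ge0 .
\end{equation}
This is a counterpart, on the hyperboloid of velocities, of the splitting of an isotropic random vector field into potential and solenoidal parts \cite{yaglom}.

The integral $Q$ measures the quadrupole deformation of the cloud. We call a cloud undeformed if $\Phi_0=\Phi_1$. In that case $Q=0$ and $\lambda\le1/3$. The representations with $j_0=1$ then carry a weight of at least $2/3$, so $I>0$ and
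\begin{equation}\label{eq:third}
\lambda=\frac13\left[1-2\int_1^\infty dw\,\frac{\Phi_0(w)}{w+1}\right]<\frac13 .
\end{equation}

We can now bring in the molecular dynamics. The $j=1$ part of an $s$-wave $D^{(*)}N$ state is the triplet formed from two doublets. One is the $1/2^-$ cloud of the meson. The other is a nucleon with an arbitrary wave function $\varphi(|\vec p\,|)$, which has $j^P=1/2^+$. The boost $U$ conserves $j_z$ and commutes with the reflection $y\to-y$, which exchanges the two members of a doublet of definite parity. Within each doublet the matrix of $U$ is therefore a multiple of the identity, $F_D(w)$ or $F_N(w)$. This statement includes the Wigner rotation of the nucleon spin. By the spectator hypothesis,
\begin{equation}\label{eq:product}
\Phi_0=\Phi_1=F_D(w)\,F_N(w),
\end{equation}
where $F_D=\sqrt{(w+1)/2}\;\xi(w)$ and $\xi$ is the mesonic Isgur-Wise function. Hence Eq.\,(\ref{eq:third}) holds for any $\varphi$ and any $\xi$. The same argument applies to $D_s^{(*)}\Lambda$.

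For $\pi\Sigma_c^{(*)}$ in $s$-wave we have $\Phi_m=F_\pi F^\Sigma_m$, with $F^\Sigma_{0,1}$ the elastic form factors of the $1^+$ cloud of the $\Sigma_c$. Equation (\ref{eq:third}) then holds if that cloud is undeformed. This is so at large $N_c$ \cite{chow}. By the argument just given, it is also so when the two light quarks move independently in $j=1/2$ orbitals. Otherwise one must keep $Q$ in Eq.\,(\ref{eq:identity}) for this channel.

A physical resonance of spin $J$ has components in several channels, and we now restore their norms. Equation (\ref{eq:CS}) remains valid for an unnormalized triplet, and $\Pi$ does not connect different channels. Hence $\lambda_J=\sum_ap_a\lambda_a$, where $p_a$ is the probability of finding channel $a$ with $j=1$. Let $X_J$ be the total probability of the undeformed $s$-wave channels just discussed, and $X_J^{(1)}\le X_J$ its $j=1$ part. For all other channels, such as three-quark states, we use only $\lambda_a\le1$. This gives
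\begin{equation}\label{eq:X}
\lambda_J\le\tfrac13X_J^{(1)}+1-X_J\le1-\tfrac23X_J .
\end{equation}
The two resonances need not be spin partners for this to hold.

The constant $1/3$ cannot be lowered. Given $|R_i\rangle$, there is a scalar $|\chi\rangle$ with $\hat K_i|\chi\rangle=\Pi|R_i\rangle$. If $|\chi\rangle$ is not normalizable, we restrict it to $C>\epsilon$ and let $\epsilon\to0$ at the end. The choice $|0\rangle=|\chi\rangle/\|\chi\|$ gives
\begin{equation}
|\sigma(1)|=\frac{\lambda}{\|\chi\|},\qquad \rho^2=\|\hat K_z|0\rangle\|^2=\frac{\lambda}{\|\chi\|^2},
\end{equation}
so that $|\sigma(1)|^2=\lambda\rho^2$. Moreover, if $\varphi$ vanishes for $|\vec p\,|>p_0$, then $F_N=0$ for $w>1+2p_0^2/m_N^2$. Thus $I\le2p_0^2/m_N^2$, and $\lambda\to1/3$ as $p_0\to0$.

Compact molecules lie further below the limit. For example, $\Phi_0=[2/(w+1)]^{2a}$ gives $\lambda=(1-1/a)/3$, which is $0.22$ for a slope $a=3$.

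\section{Evaluation of the width}

It remains to bound $S(w)$ in terms of a measured quantity. In a representation with $j_0=0$, the amplitude to go from the scalar to the triplet has modulus $\sqrt{3/C}\,|\phi'|$. Hence $S=\int s(C)\,d\mu_0$, with
\begin{equation}\label{eq:s}
s(C)=\frac{3u^2}{C\sinh^2\eta},\quad u=\cos\nu\eta-\coth\eta\,\frac{\sin\nu\eta}{\nu} .
\end{equation}
The physical region is $\eta\le\ln(M_{\Lambda_b}/M_{\Lambda_c^*})$, which lies within $\eta\le0.78$ for both resonances. We fix $\eta$ in this range and study $s$ as a function of $C$.

We have $s=\frac13Ch^2\sinh^2\eta$, and by Eq.\,(\ref{eq:h}) $h$ is an entire function of $C$ of order $1/2$. Its zeros $C_n$ are the nonzero eigenvalues of the Sturm-Liouville problem of Eq.\,(\ref{eq:phi}) with $\phi'(\eta)=0$, so they are real and simple. There are none for $C\le1$, where $\phi>0$. Thus $C_n=1+x_n^2/\eta^2$, with $x_n$ the positive roots of
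\begin{equation}
\tan x=kx,\qquad k=\frac{\tanh\eta}{\eta}\in(0.836,1).
\end{equation}
There is one root in each interval $(n\pi,n\pi+\pi/2)$, $n\ge1$, and no other. Since $\tan0.4\pi<1.4\pi k$, we have $x_n>(n+0.4)\pi$.

Hadamard's factorization gives $s\propto C\prod_n(1-C/C_n)^2$. With $G=\sum_n2/(C_n-C)$, we find for $0<C<C_1$
\begin{equation}
\frac1s\frac{ds}{dC}=\frac1C-G,\quad
\frac1s\frac{d^2s}{dC^2}=-G\Big(\frac2C-G\Big)-\frac{dG}{dC} .
\end{equation}
The function $G$ is positive and increasing, so $CG=1$ at a single point $C_*$. It follows that $s$ is increasing and concave on $[0,C_*]$, and decreasing on $[C_*,C_1]$.

This maximum is the global one. With $x=\nu\eta$,
\begin{equation}
s\,\frac{\sinh^2\eta}{\eta^2}=\frac{3}{x^2+\eta^2}\Big(\cos x-\frac{\sin x}{kx}\Big)^2 .
\end{equation}
For $x\ge1.4\pi$ the right side is at most $3[1+(kx)^{-2}]/x^2<0.17$, whereas at $x=\pi/2$ it exceeds $0.39$.

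The function $s(\min\{C,C_*\})$ is therefore concave and nowhere smaller than $s(C)$. Jensen's inequality and Eq.\,(\ref{eq:slope}) give
\begin{equation}\label{eq:Jensen}
S(w)\le s\big(\min\{3\rho^2,C_*\}\big).
\end{equation}

To locate $C_*$ we evaluate $G$ at $C=6.6$,
\begin{align}
G(6.6)&\le2(0.78)^2\sum_{n\ge1}\frac1{(n+0.4)^2\pi^2-3.41}\nonumber\\
&\le1.217\Big(0.0628+\frac{1.064}{1.9\,\pi^2}\Big)<0.146 ,
\end{align}
where we used $\sum_{n\ge2}(n+0.4)^{-2}\le1/1.9$. Since $0.146<1/6.6$, we have $C_*>6.6$. For $\rho^2\le2.2$, Eq.\,(\ref{eq:Jensen}) then reads $S\le s(3\rho^2)$, with equality when $\mu_0$ is concentrated at one value of $C$.

Combining this with Eqs.\,(\ref{eq:CS}) and (\ref{eq:X}), we obtain over the whole physical region
\begin{equation}\label{eq:main}
|\sigma_J(w)|^2\le\Big(1-\frac23X_J\Big)\frac{u^2}{\rho^2(w^2-1)^2},
\end{equation}
with $u$ evaluated at $\nu^2=3\rho^2-1$. At $w=1$ it becomes
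\begin{equation}\label{eq:zero}
|\sigma_J(1)|^2\le\Big(1-\frac23X_J\Big)\rho^2 ,
\end{equation}
which holds for any $\rho^2$, since $|u|\le\frac13C\sinh^2\eta$. With $X_J=0$, Eq.\,(\ref{eq:main}) extends the Bjorken bound to finite recoil and makes no use of the spectator hypothesis.

For massless leptons the differential width at leading order is \cite{nps,du}
\begin{equation}
\frac{d\Gamma_J}{dw}=\frac83(2J+1)\,\Gamma_0\,r^3(w^2-1)^{3/2}\kappa\,|\sigma_J|^2 ,
\end{equation}
where $r=M_{\Lambda_c^*}/M_{\Lambda_b}$ and
\begin{equation*}
\Gamma_0=\frac{G_F^2|V_{cb}|^2M_{\Lambda_b}^5}{192\pi^3},\quad
\kappa=3w(1+r^2)-2r(1+2w^2).
\end{equation*}
Our bound on each width is then a single integral of elementary functions,
\begin{equation}\label{eq:width}
\Gamma_J\le\lambda_J\,\frac{8(2J+1)}{3\rho^2}\,\Gamma_0\,r^3\int_0^{\eta_m}d\eta\;\kappa\,u^2 ,
\end{equation}
with $\eta_m=-\ln r$ and $\lambda_J$ limited by Eq.\,(\ref{eq:X}).

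\section{Results}

We take $M_{\Lambda_b}=5619.6$ MeV, $M_{\Lambda_c^*}=2592.25$ and $2628.11$ MeV, $\tau_{\Lambda_b}=1.47$ ps and $|V_{cb}|=0.042$, so that $\Gamma_0\tau_{\Lambda_b}=0.505$. For the slope, LHCb finds $\rho^2=1.63\pm0.07\pm0.08$ with the static formulas \cite{lhcb}. A fit that includes power corrections and lattice data gives $2.04\pm0.08$ \cite{blrs}. The bound grows with $\rho^2$, and we use $2.2$ as a conservative value.

The integrand of Eq.\,(\ref{eq:width}) is smooth, and we evaluate the integral by hand with the five-point Newton-Cotes rule. The values entering it for $\rho^2=2.2$ are listed in Table \ref{tab:nodes}. Simpson's rule on the same points differs by less than $1\%$. The resulting limits are given in Table \ref{tab:bounds}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.4}
\caption{\label{tab:nodes} Values of $\kappa u^2$ at $\eta=n\eta_m/4$ for $\rho^2=2.2$, and the integral. The integrand vanishes at $n=0$.}
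\centering
\begin{tabular}{c|c|cccc|c}
\hline\hline
$J$ & $\eta_m$ & $n=1$ & $2$ & $3$ & $4$ & integral\\
\hline
$1/2$ & 0.7737 & 0.0056 & 0.0768 & 0.2866 & 0.5277 & 0.120\\
$3/2$ & 0.7600 & 0.0051 & 0.0701 & 0.2634 & 0.4916 & 0.109\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.4}
\caption{\label{tab:bounds} Upper limits on the branching fractions, in units of $10^{-3}$, and the data \cite{pdg,cdf} used in Ref.\,\cite{lox}.}
\centering
\begin{tabular}{l|c|cc}
\hline\hline
 & $\rho^2$ & $\Lambda_c(2595)$ & $\Lambda_c(2625)$\\
\hline
any state & 2.2 & 14.4 & 27.2\\
pure molecule & 2.2 & 4.8 & 9.1\\
any state & 1.63 & 12.3 & 23.2\\
pure molecule & 1.63 & 4.1 & 7.7\\
\hline
experiment & & $7.9^{+4.0}_{-3.5}$ & $13^{+6}_{-5}$\\
\hline\hline
\end{tabular}
\end{table}

Both central values respect the general bound and exceed the molecular one. For $\rho^2=2.2$ the data require
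\begin{equation}\label{eq:lam}
\lambda_{1/2}\ge0.55^{+0.28}_{-0.24},\qquad \lambda_{3/2}\ge0.48^{+0.22}_{-0.18},
\end{equation}
to be compared with $\lambda_J<1/3$. The central values correspond to $X_{1/2}\le0.68$ and $X_{3/2}\le0.78$. Each excess is just under one standard deviation, so these data do not exclude pure molecules.

It is instructive to see what the ratio of Ref.\,\cite{lox} tests. Let $\psi_a=G_ag_a$ be the products of loop functions and couplings used there. The weights of the two decays in that work can be written as
\begin{equation}
\frac13\Big|\frac{\sqrt3}2\psi_{DN}+\frac12\psi_{D^*N}\Big|^2,\qquad \frac23\,|\psi_{D^*N}|^2 ,
\end{equation}
which are $(2J+1)/6$ times the squared $j=1$ components \cite{nps}. Their ratio does not change if the molecular components of both states are reduced by a common factor. The limits in Table \ref{tab:bounds} do change.

For the $\Lambda_c(2595)$, the values $\psi_{DN}=13.88-1.06i$ and $\psi_{D^*N}=26.51+2.1i$ give a $j=1$ share of $0.71$. If the two channels have the same radial shape, the first inequality in Eq.\,(\ref{eq:X}) lowers the limit for a $D^{(*)}N$ molecule to $3.4\times10^{-3}$.

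The constraint is stronger if the $\Lambda_b$ has no meson-baryon component, as in the mechanism of Ref.\,\cite{lox}. The creation of the $\bar qq$ pair then belongs to the Hamiltonian, and $U|0\rangle$ is orthogonal to the molecular channels. In Eq.\,(\ref{eq:width}) one can replace $\lambda_J$ by $1-X_J$, and the central values in Eq.\,(\ref{eq:lam}) give $X_{1/2}\le0.45$ and $X_{3/2}\le0.52$.

Lattice QCD offers a second test. Equation (\ref{eq:zero}) gives $|\sigma(1)|\le0.86$ for a pure molecule. For a spin doublet, $\sigma(1)$ fixes the zero recoil form factors of the $\Lambda_c(2595)$ at order $1/m_Q$ \cite{ls,papucci}. In the notation of Ref.\,\cite{meinel},
\begin{align}
|f_\perp|&=\tfrac1{\sqrt3}(3\varepsilon_c-\varepsilon_b)\,\Delta\,|\sigma(1)|\le0.14,\nonumber\\
|g_0|&=\sqrt3\,(\varepsilon_c+\varepsilon_b)\,\Delta\,|\sigma(1)|\le0.20 .
\end{align}
Here we used $\varepsilon_c=0.36$ GeV$^{-1}$ and $\varepsilon_b=0.105$ GeV$^{-1}$ for $1/(2m_Q)$, and $\Delta=0.29$ GeV for the excitation energy \cite{papucci}. A quantitative comparison needs the $1/m_c^2$ terms, which are known to matter \cite{papucci,dirisi}, and we do not attempt it.

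Independently of any model, Eq.\,(\ref{eq:identity}) implies for a normalized $j=1$ cloud
\begin{equation}
Q\ge\frac{3|\sigma(1)|^2}{\rho^2}-1 .
\end{equation}
A static value of $|\sigma(1)|^2$ above $\rho^2/3$ would thus prove that the cloud of the resonance is deformed.

Three limitations should be kept in mind. First, we have not bounded the $1/m_c$ corrections to the widths. They are large for the $\Lambda_c(2595)$ near zero recoil, where they add an $s$-wave amplitude \cite{du,meinel}, so the limit for the $\Lambda_c(2625)$ is the more reliable one.

Second, the restriction to $s$-waves, which is the one made in Refs.\,\cite{romanets,uchino}, is essential. Suppose that a $d$-wave of probability $\sin^2\theta$ is added in the same channel. The triangle inequality for angles then gives only $\lambda\le\cos^2(\theta_0-\theta)$ for $\theta\le\theta_0$, with $\cos^2\theta_0=1/3$. A $5\%$ admixture allows $\lambda$ up to $0.56$.

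Third, $X_J$ is defined in a channel basis where the spectator hypothesis holds. A model that adds a contact term to the weak current, in order to represent states left out of that basis, is not covered unless those states are restored.

\section{Conclusions}

We have obtained absolute upper bounds on the $\Lambda_b\to\bar\nu_l l\Lambda_c(2595)$ and $\Lambda_b\to\bar\nu_l l\Lambda_c(2625)$ widths in the molecular picture, where only ratios had been calculated. In the heavy quark limit, the largest share of the $j=1$ strength available to a resonance is $(1-I+Q)/3$, with $I\ge0$ and $Q$ a measure of the deformation of its light cloud. An $s$-wave $D^{(*)}N$ molecule has $Q=0$, so the Bjorken bound is reduced by a factor of three, which is the best universal factor. The total strength is in turn bounded at every physical recoil by the slope of the $\Lambda_b\to\Lambda_c$ form factor. No wave function, cutoff or coupling enters the final result.

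For pure molecules the branching fractions cannot exceed $4.8\times10^{-3}$ and $9.1\times10^{-3}$ at this order. The data whose ratio was taken as support for the molecular picture lie above both limits, although their errors are too large to decide the matter. A precise measurement of the $\Lambda_c(2625)$ branching fraction, or a lattice calculation of $\sigma(1)$ and $\rho^2$ with static quarks, would turn Eq.\,(\ref{eq:main}) into a direct limit on the molecular probability.

\end{document}
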